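# Shuffling Makes Stochastic Heavy-Ball Momentum Accelerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** At batch size one, heavy-ball momentum with constant parameters does not accelerate SGD on high-dimensional least squares when samples are drawn with replacement. We show that it does accelerate when the data are processed in epochs. On every convex quadratic finite sum with condition number $\kappa$, the unmodified method gains a digit of accuracy in $O(\kappa^{2/3})$ epochs under random reshuffling, and in $O(\kappa^{1/2})$ epochs under any fixed order. Sampling with replacement needs order $\kappa$ epochs. All three exponents are sharp in the worst case over problems.

For general smooth strongly convex sums, random reshuffling needs $O(\kappa^{3/4}+\kappa/n)$ epochs, and it is the only one of the three schemes that accelerates. The bounds are non-asymptotic and dimension-free, and make no distributional assumption on the data. Without interpolation, they hold down to an explicit noise floor.

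---

The heavy-ball method (Polyak, 1964) reduces the iteration count of gradient descent on quadratics from $\kappa$ to $\sqrt\kappa$. Its stochastic version (SHB) is widely used, but the theory for small batches is largely negative. Kidambi et al. (2018) gave problems on which no tuning of SHB improves on SGD. Paquette and Paquette (2021) found that this is typical. In their high-dimensional model of least squares, SHB with fixed momentum has the same loss curve as SGD. Letting the momentum depend on the number of samples gains only a constant factor. They concluded that a different algorithm is needed, and proposed SDANA.

These results assume that each index is drawn independently. Implementations usually sweep through a permutation of the data instead. We show that this changes the *exponent* of the condition number (Table 1). The algorithm is the dimension-adjusted heavy ball of Paquette and Paquette, for which they found no acceleration. Only the sampling is different.

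> **Algorithm 1: SHB$(\eta,\theta)$ for $f=\sum_{i=1}^n f_i$.**
> Given $\eta>0$, $\theta\in(0,n]$ and $x_0$, set $p_0=0$. In each epoch choose indices $i_1,\dots,i_n$, and for $t=1,\dots,n$ update
> $$p\leftarrow\Big(1-\frac\theta n\Big)p-\eta\nabla f_{i_t}(x),\qquad x\leftarrow x+\frac pn .$$
> Let $(x_k,p_k)$ be the state after $k$ epochs.

This is the usual heavy ball, with momentum $\beta=1-\theta/n$ and step size $\gamma=\eta/n$.

## 1 Motivation and related work

We compare three ways of choosing the indices.

1. *With replacement:* all indices are independent and uniform.
2. *Random reshuffling:* each epoch uses a new, independent, uniform permutation.
3. *Fixed order:* each epoch uses the same permutation. This includes shuffling once.

**Table 1.** Worst-case number of epochs per digit of accuracy for SHB with the best constant parameters, when the $f_i$ have a common minimizer. Starred terms follow from Goujaud et al. (2023); see Remark 1.

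| Sampling | Quadratic | Smooth convex |
|---|---|---|
| With replacement | $\Theta(\kappa)$ | $\Theta(\kappa)$ |
| Random reshuffling | $\Theta(\kappa^{2/3})$ | $O(\kappa^{3/4}+\kappa/n)$ and $\Omega(\kappa^{2/3}+(\kappa/n)^{*})$ |
| Fixed order | $\Theta(\kappa^{1/2})$ | $\Omega(\kappa)^*$ |

**Why does the order matter? A heuristic.** With time measured in epochs, Algorithm 1 follows the damped oscillator $\ddot x+\theta\dot x+\eta\nabla f(x)=0$. Friction removes a fraction $\theta$ of the energy per epoch. Let $\mu$ and $L$ be the smallest and largest curvatures of $f$. The flattest direction keeps pace with the friction only if $\eta\mu\gtrsim\theta^2$. So $h=\eta L$ must be at least of order $\kappa\theta^2$.

Sampling puts energy back, and the fraction it returns must stay below $\theta$.

- Independent sampling returns a fraction $h$ per epoch, which forces $\theta\lesssim\kappa^{-1}$.
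- In a permutation each component acts exactly once, and only its timing is random. On quadratics the fraction drops to $h^2$, which allows $\theta\asymp\kappa^{-2/3}$.
- A fixed order returns nothing on quadratics, because a modified energy is exactly conserved up to friction. Only the constraint $h\lesssim1$ remains, which allows $\theta\asymp\kappa^{-1/2}$.

The cancellations require the momentum to remember many epochs.

**Related work.** Under independent sampling, classical momentum accelerates once the batch is large enough (Lee et al., 2022; Bollapragada et al., 2022; Garg and Dereziński, 2026). At batch size one, acceleration on least squares has come from Nesterov-type methods with a second step size (Liu and Wright, 2016; Jain et al., 2018; Paquette and Paquette, 2021).

For shuffled SGD without momentum, see Mishchenko et al. (2020), Safran and Shamir (2021), Cha et al. (2023) and Liu (2026). The guarantees there need order $\kappa$ epochs in the worst case. Tran et al. (2024) study a shuffled momentum method whose rate matches that of shuffled SGD.

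Two papers are closest to this one.

- Shaw and Whalley (2025) view shuffled SHB as a splitting integrator. They prove that under reshuffling its stationary mean-square error is of third order in the integrator's step, and of fourth order with symmetrized epochs. They explicitly set aside acceleration in $\kappa$. The cubic order of our reshuffling noise floor is due to them. The accelerated dependence on $\kappa$ is what we add.
- He and Zhang (2026) accelerate the *full-gradient* heavy ball on smooth convex functions, up to the rate $k^{-3/2}$, by randomizing its schedule and evaluation times. Theorem 4 rests on the same effect of random evaluation times, which also appears in the randomized midpoint method (Shen and Lee, 2019). Here the permutation supplies the randomness, and each step sees one component.

We also use the conformally symplectic structure of momentum (França et al., 2020) and a standard Lyapunov function for the damped oscillator (Wilson et al., 2021). The invariant in Appendix B is in the spirit of Krein's (1955) theory of stability zones for periodic Hamiltonian systems.

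## 2 The finite-sum problem

We minimize $f=\sum_{i=1}^nf_i$ on $\mathbb R^d$, with $n\ge2$.

**Assumption 1.** Each $f_i$ is convex and differentiable, and there is a positive semidefinite matrix $H_i$ such that $\frac12\langle x,H_ix\rangle-f_i(x)$ is convex. The sum $H=\sum_iH_i$ satisfies $H\preceq LI$, and $f$ is $\mu$-strongly convex.

We call the problem *quadratic* if $\nabla^2f_i\equiv H_i$. Let $x_\star$ be the minimizer and $f_\star=f(x_\star)$. Set
$$\kappa=\frac L\mu,\qquad \nu=\frac{\max_i\|H_i\|}{L}\le1,\qquad \sigma^2=\sum_{i=1}^n\|\nabla f_i(x_\star)\|^2 .$$
The case $\sigma=0$ is called *interpolation*.

For least squares, $f_i(x)=\frac12(\langle a_i,x\rangle-b_i)^2$ and $H_i=a_ia_i^T$. Thus $\kappa$ is the condition number of the *full* problem. If $H$ is singular, the iterates stay in $x_0+\operatorname{range}(H)$. We then work on that space, with $\mu$ the smallest nonzero eigenvalue.

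Assumption 1 also covers strongly convex generalized linear models. It covers averages $\frac1n\sum_iF_i$ of convex $L$-smooth functions too, with $f_i=F_i/n$ and $H_i=(L/n)I$.

## 3 Main results

Throughout, $c$ and $C$ are positive absolute constants. All upper bounds use the same parameter choice,
$$\eta=16\,\theta^2/\mu. \tag{1}$$
Only the admissible range of $\theta$ changes.

### 3.1 Quadratic problems

For a permutation $\pi$ define
$$s_\pi=\frac1n\sum_{t=1}^n\Big\|\sum_{r\le t}\nabla f_{\pi(r)}(x_\star)\Big\|.$$
This vanishes under interpolation. For a uniform permutation, $\mathbb E s_\pi^2\le\sigma^2$.

**Theorem 1 (Fixed order).** *Suppose the problem is quadratic and $\theta\le c/\sqrt\kappa$. For every fixed order $\pi$ and every $k$,*
$$f(x_k)-f_\star\le Ce^{-\theta k}\Big(f(x_0)-f_\star+\frac{\theta^2s_\pi^2}{\mu}\Big)+C\kappa\theta^4\frac{s_\pi^2}{\mu}.$$

**Theorem 2 (Random reshuffling).** *Suppose the problem is quadratic and $\theta\le c/\big(\sqrt\kappa+(\nu\kappa^2)^{1/3}\big)$. Under random reshuffling, for every $k$,*
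$$\mathbb Ef(x_k)-f_\star\le Ce^{-\theta k/4}\big(f(x_0)-f_\star\big)+C\kappa\theta^3\frac{\sigma^2}{\mu}.$$
*In particular, $\theta=c\kappa^{-2/3}/2$ is always admissible.*

### 3.2 The exponents are sharp

For a quadratic problem with $\sigma=0$, define the contraction factor per epoch by
$$\varrho=\limsup_{k\to\infty}\ \sup_{\|x_0-x_\star\|=1}\Big(\mathbb E\big[\|x_k-x_\star\|^2+\|p_k\|^2\big]\Big)^{1/2k}.$$
The proofs of Theorems 1 and 2 also control $p_k$, and give $\varrho\le e^{-\theta/8}$.

**Theorem 3 (Lower bounds).** *The following hold for all $\eta>0$ and $\theta\in(0,n]$.*

*(a) Suppose the problem is quadratic, $\sigma=0$ and $\mu=\lambda_{\min}(H)$. Suppose also that $\sum_iH_i^2\succeq\ell H$ for some $\ell\ge2L/n$. With replacement, $\varrho\ge1-8\mu/\ell$.*

*(b) On $\mathbb R^2$, let $f_1(x)=\frac L2x[1]^2$, $f_2(x)=\frac\mu2x[2]^2$ and $f_i=0$ for $i>2$. Then*
$$1-\varrho\le\begin{cases}8/\kappa&\text{with replacement},\\ (16/\kappa)^{2/3}&\text{under random reshuffling},\\ (8/\kappa)^{1/2}&\text{under any fixed order}.\end{cases}$$

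Part (a) is a finite-$n$ form of the negative result of Paquette and Paquette. For least squares it holds with $\ell=\min_i\|a_i\|^2$, provided this is at least $2L/n$. The matching upper bound with replacement is the classical rate of SGD.

**Gaussian least squares.** Let the $a_i$ be independent $N(0,I/d)$ vectors, let the system be consistent, and let $d/n\to r\in[\frac12,2]$ with $r\ne1$. The row norms tend to $1$, and the extreme nonzero eigenvalues of $H$ tend to $(1\pm r^{-1/2})^2$ (Bai and Yin, 1993). With probability tending to one, tuned SHB therefore needs:

- $\Theta(\kappa)$ epochs per digit with replacement;
- $O(\kappa^{2/3})$ under reshuffling;
- $O(\sqrt\kappa)$ under a fixed order.

The last bound matches the accelerated methods of Liu and Wright (2016) and Jain et al. (2018) in this regime.

### 3.3 Beyond quadratics

**Theorem 4 (Smooth convex components).** *Suppose Assumption 1 holds and $\theta\le c\min\{\kappa^{-3/4},\,n/\kappa\}$. Under random reshuffling, for every $k$,*
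$$\mathbb Ef(x_k)-f_\star\le2e^{-\theta k/4}\big(f(x_0)-f_\star\big)+C\big(\kappa\theta^3+\kappa^2\theta^4\big)\frac{\sigma^2}{\mu}.$$

Take $\theta=16\log k/k$, which is admissible once $k/\log k\ge C(\kappa^{3/4}+\kappa/n)$. Up to logarithms, the noise term becomes
$$\frac{\sigma^2}\mu\Big(\frac{\kappa}{k^3}+\frac{\kappa^2}{k^4}\Big).$$
For constant-step reshuffled SGD, Cha et al. (2023, Theorem 3.1) prove a worst-case lower bound of order $\frac{\sigma^2}{\mu k}\min\{1,\kappa/k\}$ in our normalization. Our noise term is polynomially smaller throughout the admissible range.

**Remark 1 (Reshuffling is needed, and so is the term $\kappa/n$).** Goujaud et al. (2023) prove a dichotomy for the full-gradient heavy ball with any constant parameters. Either it contracts no faster than $1-C/\kappa$ per step on some quadratic, or it fails to converge on some $L$-smooth, $\mu$-strongly convex function from some pair of initial points. If an arbitrary initial momentum is allowed, this has two consequences.

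- If all $f_i$ equal $f/n$, Algorithm 1 is the full-gradient method. So every sampling scheme needs $\Omega(\kappa/n)$ epochs.
- Suppose $f_1=f$, the other components vanish, and the order is fixed. The points at which $\nabla f_1$ is evaluated then follow the full-gradient method, with momentum $\beta^n$ and step $\eta(1-\beta^n)/\theta$. So a fixed order needs $\Omega(\kappa)$ epochs.

**Corollary 1 (No strong convexity).** *Suppose Assumption 1 holds with $\mu=0$, and the $f_i$ have a common minimizer $x_\star$. Let $D=\|x_0-x_\star\|$. Add $\frac\lambda{2n}\|x-x_0\|^2$ to each component. For suitable $\lambda$ and $\theta$, and up to logarithms, $(\mathbb Ef(x_k)-f_\star)/(LD^2)$ is at most of order*

- *$k^{-2}$ for quadratics in a fixed order;*
- *$k^{-3/2}$ for quadratics under reshuffling;*
- *$k^{-4/3}+(nk)^{-1}$ for general components under reshuffling.*

*Proof.* Take $\lambda\le L$, so that the new condition number is $\kappa=1+L/\lambda$. The new minimizer $x_\lambda$ satisfies $f(x_\lambda)-f_\star\le\lambda D^2/2$. The new component gradients at $x_\lambda$ are $\nabla f_i(x_\lambda)-\nabla f(x_\lambda)/n$.

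A convex $L$-smooth function $F$ satisfies $\|\nabla F\|^2\le2L(F-\min F)$. Applying this to the $f_i$ and to their partial sums gives $\sigma^2\le L\lambda D^2$ and $s_\pi^2\le4L\lambda D^2$.

Take $\theta$ of order $\kappa^{-1/2}$, $\kappa^{-2/3}$ or $\min\{\kappa^{-3/4},n/\kappa\}$ respectively. The noise terms in Theorems 1, 2 and 4 are then $O(\lambda D^2)$. After $O(\theta^{-1}\log\kappa)$ epochs, the error in $f$ is $O(LD^2/\kappa)$. Solving for $\kappa$ in terms of $k$ gives the three rates. ∎

**Conclusions from the analysis.** The failure of constant-parameter SHB at batch size one comes from independent sampling. On quadratics, reusing one order restores the full square-root rate. Beyond quadratics a fixed order can lose all acceleration, while reshuffling keeps a polynomial gain.

Theorems 2 and 4 also hold when each epoch cuts a shuffled data set into $n$ equal batches, with $\sigma$ and $\nu$ defined from single samples. The proofs use only that an epoch sums to $f$, that each batch has mean $f/n$, and the variance bound (A.2).

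**Future directions.** For general convex components and large $n$, we have only placed the reshuffling exponent between $2/3$ and $3/4$. Our lower bound of $\kappa^{2/3}$ is for an explicit problem, and we have not proved it for Gaussian data. The parameter choices require bounds on $\mu$ and $L$, and the constants are not optimized.

---

# Supplementary material

The proofs are arranged as follows.

1. Appendix A bounds the motion within one epoch.
2. Appendix B constructs the modified energy and proves Theorems 1 and 2.
3. Appendix C proves Theorem 4.
4. Appendix D proves Theorem 3.

We translate so that $x_\star=0$ and $f_\star=0$. We write $a\lesssim b$ for $a\le Cb$. In Appendices A–C we assume (1) and set
$$h=\eta L=16\kappa\theta^2.$$
The hypotheses of Theorems 1, 2 and 4 give $h\le16c^2$. We may therefore take $h$ smaller than any given absolute constant.

## A Motion within one epoch

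Let $g_i=\nabla f_i(0)$, so that $\sum_ig_i=0$. Define $N=N(x,p)\geq 0$ by
$$N^2=\|p\|^2+2\eta f(x).$$
For every index set $I$,
$$\theta\le\frac{\sqrt h}4,\qquad\theta\|x\|\le\frac N4,\qquad\eta\Big\|\sum_{i\in I}(\nabla f_i(x)-g_i)\Big\|\le\sqrt h\,N. \tag{A.1}$$
The first two bounds follow from (1) and strong convexity. For the third, $F=\sum_{i\in I}f_i$ is convex and $L$-smooth. Its Bregman divergence between $x$ and $0$ is at most that of $f$, which equals $f(x)$. Hence $\|\nabla F(x)-\nabla F(0)\|^2\le2Lf(x)$.

Fix an epoch with order $\pi$, and abbreviate $f_{\pi(t)},H_{\pi(t)},g_{\pi(t)}$ to $f_{(t)},H_{(t)},g_{(t)}$. Let $(x^t,p^t)$ be the state after $t$ steps, starting from $(x^0,p^0)=(x,p)$. Put
$$S_t=\sum_{r\le t}g_{(r)},\qquad s=\frac1n\sum_{t=1}^n\|S_t\|,\qquad\delta=\frac1n\sum_{t=1}^n\|p^t-p\|.$$

For vectors $v_1,\dots,v_n$ with mean $\bar v$ and a uniformly random $m$-subset $I$, the variance formula for sampling without replacement gives
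$$\mathbb E\Big\|\sum_{i\in I}(v_i-\bar v)\Big\|^2=\frac{m(n-m)}{n(n-1)}\sum_i\|v_i-\bar v\|^2\le\sum_i\|v_i\|^2. \tag{A.2}$$
In particular, $\mathbb ES_t=0$ and $\mathbb Es^2\le\sigma^2$ for a uniform order.

**Lemma A.1.** *Let $u^t$ and $v^t$ be paths with $u^0=v^0$. Let $z^t=u^t-v^t$ and $\Lambda=\sum_t\|z^t-z^{t-1}\|$. For $m\le n$, the vector*
$$w=\sum_{t\le m}\big[\nabla f_{(t)}(u^{t-1})-\nabla f_{(t)}(v^{t-1})\big]$$
*satisfies $\|w\|\le L\Lambda$ and $\|H^{-1/2}w\|\le\sqrt L\,\Lambda$.*

*Proof.* The $t$-th summand equals $B_tz^{t-1}$ for a symmetric matrix $B_t$ with $0\preceq B_t\preceq H_{(t)}$. For $C^2$ functions, take the Hessian averaged along the segment. In general, mollify and pass to a convergent subsequence of these matrices.

Summation by parts gives
$$w=\sum_{r<m}\Big(\sum_{r<t\le m}B_t\Big)(z^r-z^{r-1}).$$
Each inner sum $B$ satisfies $0\preceq B\preceq H$. Hence $\|B\|\le L$ and $\|H^{-1/2}B\|\le\sqrt L$. ∎

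**Lemma A.2.** *For every order, the path $x^t$ has length at most $\|p\|+\delta$, and*
$$p^t-p=-\eta\sum_{r\le t}\nabla f_{(r)}(x)+\rho^t,$$
*where*
$$\|\rho^t\|\lesssim(\theta+h)(N+\eta s),\qquad\delta\lesssim\sqrt h\,N+\eta s .$$
*If $(x,p)=(0,0)$, the same holds when $\nabla f_{(t)}(y)=H_{(t)}y+g_{(t)}$ for arbitrary vectors $g_{(t)}$.*

*Proof.* The length is $\frac1n\sum_t\|p^t\|\le\|p\|+\delta$. Summing the updates gives
$$\rho^t=-\frac\theta n\sum_{r\le t}p^{r-1}-\eta\sum_{r\le t}\big[\nabla f_{(r)}(x^{r-1})-\nabla f_{(r)}(x)\big].$$
By Lemma A.1, $\|\rho^t\|\le(\theta+h)(\|p\|+\delta)$. By (A.1),
$$\|p^t-p\|\le\sqrt hN+\eta\|S_t\|+(\theta+h)(\|p\|+\delta).$$
Average over $t$ and absorb $(\theta+h)\delta$ into the left side. Since $\theta+h\lesssim\sqrt h$, this gives the bound on $\delta$, and then the bound on $\rho^t$. When $x=0$, the argument does not use $\sum_ig_i=0$. ∎

## B Quadratic problems

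Here $N^2=\|p\|^2+\eta\langle x,Hx\rangle$, so $N$ is a norm on states $\xi=(x,p)$. An epoch acts by an affine map
$$\xi\mapsto M_\pi\xi+\zeta_\pi.$$
The vector $M_\pi\xi$ is the result of the epoch with all $g_i=0$. The vector $\zeta_\pi$ is the result of the epoch started from $(0,0)$.

### B.1 A modified energy

Define a skew form and a second norm by
$$\omega(\xi,\xi')=\langle x,p'\rangle-\langle p,x'\rangle,\qquad|\xi|_*^2=\|x\|^2+\eta^{-1}\|H^{-1/2}p\|^2 .$$
Cauchy–Schwarz, the bounds $\mu I\preceq H\preceq LI$, and (1) give
$$|\omega(\xi',\xi)|\le|\xi'|_*N(\xi),\qquad N(\xi)\le\sqrt h\,|\xi|_*,\qquad|(0,\theta z)|_*\le\frac{\|z\|}4. \tag{B.1}$$

**Lemma B.1.** *Let $\mathcal A(x,p)=(p,\,-\eta Hx-\theta p)$. For every order:*

1. *$\omega(M_\pi\xi,M_\pi\xi')=\beta^n\omega(\xi,\xi')$;*
2. *$M_\pi=I+\mathcal A+R_\pi$, where $|R_\pi\xi|_*\lesssim\sqrt h\,N(\xi)$;*
3. *$|\zeta_\pi|_*\lesssim\eta s$.*

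*For a uniform order, also $|\mathbb E\zeta_\pi|_*\lesssim\sqrt h\,\eta\sigma$.*

*Proof.* The update $p\leftarrow\beta p-\eta H_ix$ multiplies $\omega$ by $\beta$, because $H_i$ is symmetric. The update $x\leftarrow x+p/n$ preserves $\omega$. This proves the first claim.

For the second claim, all $g_i$ are zero, so $\delta\lesssim\sqrt hN$. We have
$$R_\pi\xi=\Big(\frac1n\sum_t(p^t-p),\ \ -\frac\theta n\sum_t(p^{t-1}-p)-\eta\sum_tH_{(t)}(x^{t-1}-x)\Big).$$
By (B.1) and Lemma A.1, $|R_\pi\xi|_*\le\delta+\delta/4+\sqrt h(\|p\|+\delta)\lesssim\sqrt hN$.

For the third claim, start from $(0,0)$, so that $\delta\lesssim\eta s$. Since $\sum_ig_i=0$,
$$\zeta_\pi=\Big(\frac1n\sum_tp^t,\ \ -\frac\theta n\sum_tp^{t-1}-\eta\sum_tH_{(t)}x^{t-1}\Big).$$
The same estimates give $|\zeta_\pi|_*\lesssim\delta\lesssim\eta s$.

For a uniform order, $\mathbb Ep^t=\mathbb E\rho^t$ has norm $\lesssim\sqrt h\,\eta\sigma$. The term containing $H_{(t)}$ contributes at most $\sqrt h\,\mathbb E\delta\lesssim\sqrt h\,\eta\sigma$. This proves the last claim. ∎

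Let $(M,\zeta)$ denote either $(M_\pi,\zeta_\pi)$ for a fixed order, or $(\mathbb EM_\pi,\mathbb E\zeta_\pi)$ for a uniform order. The **modified energy** is the quadratic form
$$\mathcal E(\xi)=\omega(M\xi,\xi)=\omega\big((M-I)\xi,\xi\big).$$
We have $\omega(\mathcal A\xi,\xi)=N^2+\theta\langle p,x\rangle$ and $\theta|\langle p,x\rangle|\le N^2/4$. By Lemma B.1 and (B.1), for small $h$,
$$\tfrac12N(\xi)^2\le\mathcal E(\xi)\le2N(\xi)^2. \tag{B.2}$$

It follows that $I-M$ is invertible. So there is a unique fixed point $\xi^\circ=M\xi^\circ+\zeta$. It satisfies $\mathcal E(\xi^\circ)=-\omega(\zeta,\xi^\circ)$, and (B.1) and (B.2) give
$$N(\xi^\circ)\le2|\zeta|_*. \tag{B.3}$$

### B.2 Proof of Theorem 1

Take $M=M_\pi$. By the first part of Lemma B.1, for every state $\chi$,
$$\mathcal E(M\chi)=\omega(MM\chi,M\chi)=\beta^n\,\omega(M\chi,\chi)=\beta^n\mathcal E(\chi).$$
Now $\xi_k-\xi^\circ=M^k(\xi_0-\xi^\circ)$ and $\beta^n\le e^{-\theta}$. Also $N(\xi^\circ)\lesssim\eta s$ by (B.3). Therefore
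$$N(\xi_k-\xi^\circ)^2\lesssim e^{-\theta k}\big(\eta f(x_0)+\eta^2s^2\big).$$

It remains to bound $f(x^\circ)$, where $\xi^\circ=(x^\circ,p^\circ)$. Consider the epoch started from $\xi^\circ$.

- The position returns to its starting value, so $\sum_{t=1}^np^t=0$.
- The momentum also returns, so $\sum_{t=1}^np^{t-1}=0$.
- Summing the momentum updates then gives $\sum_tH_{(t)}x^{t-1}=0$.

Thus $Hx^\circ=-\sum_tH_{(t)}(x^{t-1}-x^\circ)$. By Lemmas A.1 and A.2,
$$\|H^{1/2}x^\circ\|\le\sqrt L\,(\|p^\circ\|+\delta)\lesssim\sqrt L\,\eta s .$$
Using $f(x_k)\le2f(x_k-x^\circ)+2f(x^\circ)$, we obtain
$$f(x_k)\lesssim e^{-\theta k}\big(f(x_0)+\eta s^2\big)+L\eta^2s^2.$$
Substituting (1) proves the theorem. ∎

### B.3 Proof of Theorem 2

Now take $M=\mathbb EM_\pi$, and let $\mathcal D=M_\pi-M$. Subscripts $x$ and $p$ denote the two parts of a state.

**Lemma B.2.** *For every $\xi$,*
$$\mathbb E\|(\mathcal D\xi)_x\|^2\lesssim\nu hN(\xi)^2,\qquad\mathbb E\|(\mathcal D\xi)_p\|^2\lesssim\nu h^2N(\xi)^2.$$

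*Proof.* Let $y^t$ be the positions in the deterministic epoch from $\xi$ in which every component has gradient $Hy/n$. By Lemma A.2, this path has length $\lesssim N$.

Subtract this epoch from the one defining $M_\pi\xi$. The difference starts from $(0,0)$ and follows Algorithm 1 with Hessians $H_{(t)}$ and forcing $\tilde g_t=(H_{(t)}-H/n)y^{t-1}$. The partial sums of the forcing are
$$\tilde S_t=Z_{0,t}\,x+\sum_{1\le r<t}Z_{r,t}(y^r-y^{r-1}),\qquad Z_{r,t}=\sum_{r<u\le t}\Big(H_{(u)}-\frac Hn\Big).$$

By (A.2), for any deterministic $z$,
$$\mathbb E\|Z_{r,t}z\|^2\le\sum_i\|H_iz\|^2\le\nu L\langle z,Hz\rangle.$$
Also $Z_{0,n}=0$. Minkowski's inequality gives
$$\eta\big(\mathbb E\|\tilde S_t\|^2\big)^{1/2}\lesssim\sqrt{\nu h}\,N,\qquad\eta\big(\mathbb E\|\tilde S_n\|^2\big)^{1/2}\lesssim\sqrt\nu\,hN .$$

Let $\tilde s=\frac1n\sum_t\|\tilde S_t\|$. By Lemma A.2, the final difference in position is $\lesssim\eta\tilde s$. The final difference in momentum is $\lesssim\eta\|\tilde S_n\|+\sqrt h\,\eta\tilde s$. These have the claimed second moments. A variance is at most the second moment about any deterministic point, so the lemma follows. ∎

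Lemma B.2 and Cauchy–Schwarz give
$$\mathbb EN(\mathcal D\xi)^2\lesssim\nu h^2N(\xi)^2,\qquad\mathbb E|\omega(\mathcal D\xi',\mathcal D\xi)|\lesssim\nu h^{3/2}N(\xi')N(\xi). \tag{B.4}$$

Apply the first part of Lemma B.1 to the pair $(M\chi,\chi)$ and take expectations. Since $\mathbb E\mathcal D=0$ and $\omega(\mathcal D\chi,\mathcal D\chi)=0$,
$$\beta^n\mathcal E(\chi)=\mathbb E\,\omega(M_\pi M\chi,M_\pi\chi)=\mathcal E(M\chi)+\mathbb E\,\omega\big(\mathcal D(M-I)\chi,\mathcal D\chi\big).$$
By (B.1) and Lemma B.1, $N((M-I)\chi)\le\sqrt h\,|(M-I)\chi|_*\lesssim\sqrt hN(\chi)$. Hence
$$\mathcal E(M\chi)\le(\beta^n+C\nu h^2)\,\mathcal E(\chi). \tag{B.5}$$

Put $\chi_k=\xi_k-\xi^\circ$. By (B.3) and Lemma B.1, $N(\xi^\circ)\lesssim\sqrt h\,\eta\sigma$. The recursion is
$$\chi_{k+1}=M\chi_k+\mathcal D\chi_k+w,\qquad w=\mathcal D\xi^\circ+\zeta_\pi-\zeta .$$
Given $\chi_k$, the last two terms have mean zero. By (B.1), (B.4) and Lemma B.1, $\mathbb EN(w)^2\lesssim h\eta^2\sigma^2$.

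Since $\mathcal E$ is a quadratic form, the cross terms with $M\chi_k$ vanish in expectation. So (B.2), (B.4) and (B.5) yield
$$\mathbb E[\mathcal E(\chi_{k+1})\mid\chi_k]\le(\beta^n+C\nu h^2)\,\mathcal E(\chi_k)+Ch\eta^2\sigma^2 .$$

We have $\beta^n\le1-\theta/2$, and $\nu h^2/\theta=256\nu\kappa^2\theta^3\le256c^3$. For small $c$, the factor in front of $\mathcal E(\chi_k)$ is at most $1-\theta/4$. Iterating, and adding back $\xi^\circ$, gives
$$\mathbb EN(\xi_k)^2\lesssim e^{-\theta k/4}\eta f(x_0)+h\eta^2\sigma^2/\theta.$$
Divide by $2\eta$ and substitute (1). ∎

## C Smooth convex components: proof of Theorem 4

Let $\lambda=\theta/2$, and define
$$V=\eta f(x)+\tfrac12\|p+\lambda x\|^2=\tfrac12N^2+W,\qquad W=\lambda\langle x,p\rangle+\tfrac12\lambda^2\|x\|^2 .$$
By (A.1), $N^2/3\le V\le N^2$.

Fix the state $(x,p)$ at the start of an epoch, and take expectations over that epoch's order. A superscript $+$ denotes the value at the end of the epoch. We will show that
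$$\mathbb EV^+-V\le-\lambda V+C\mathfrak e, \tag{C.1}$$
where
$$\mathfrak e=\Big(\theta\sqrt h+h^{3/2}+\frac hn\Big)N^2+hN\eta\sigma+h\eta^2\sigma^2 .$$
We repeatedly use $\theta\lesssim\sqrt h$, $\theta\|x\|\lesssim N$, $\eta\|\nabla f(x)\|\le\sqrt hN$ and $\mathbb Es^2\le\sigma^2$.

### C.1 Increments over an epoch

Write $x^n=x+p+\Delta x$ and $p^n=p+\Delta p$. Then $\Delta x=\frac1n\sum_t(p^t-p)$ and $\Delta p=-\eta\nabla f(x)+\rho^n$. Lemma A.2 gives
$$\|\Delta x\|\lesssim\sqrt hN+\eta s,\qquad\|\Delta p\|\lesssim\sqrt h(N+\eta s). \tag{C.2}$$

Each $f_{(t)}$ has mean $f/n$. So Lemma A.2 also gives $\|\mathbb E(p^t-p)\|\lesssim\sqrt h(N+\eta\sigma)$, and
$$\mathbb E\Delta x=-\frac{n+1}{2n}\eta\nabla f(x)+O\big((\theta+h)(N+\eta\sigma)\big),\qquad\|\mathbb E\Delta x\|\lesssim\sqrt h(N+\eta\sigma). \tag{C.3}$$

We need a finer formula for $\mathbb E\Delta p$. Let $y^t=x+tp/n$ be the straight path. It is deterministic, so
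$$\Gamma:=\mathbb E\sum_t\nabla f_{(t)}(y^{t-1})=\frac1n\sum_t\nabla f(y^{t-1}).$$
The path $x^t-y^t$ has length at most $\delta$. By Lemma A.1, replacing $x^{t-1}$ by $y^{t-1}$ in all the gradients changes $\Delta p$ by at most $h\delta$. The friction term is $-\theta p-\frac\theta n\sum_t(p^{t-1}-p)$, and we have just bounded the mean of each summand. Therefore
$$\mathbb E\Delta p=-\theta p-\eta\Gamma+O\big((\theta\sqrt h+h^{3/2})N+h\eta\sigma\big). \tag{C.4}$$

### C.2 The energy

By (C.4) and the identity $\Delta p=-\eta\nabla f(x)+\rho^n$,
$$\tfrac12\mathbb E\|p^n\|^2-\tfrac12\|p\|^2=-\theta\|p\|^2-\eta\langle p,\Gamma\rangle+\tfrac12\eta^2\|\nabla f(x)\|^2+O(\mathfrak e).$$

Smoothness of $f$ on each segment $[y^{t-1},y^t]$ gives
$$\eta f(x+p)-\eta f(x)\le\eta\langle p,\Gamma\rangle+\frac h{2n}\|p\|^2 .$$

Next, use smoothness at $x+p$, the bound $\eta\|\nabla f(x+p)-\nabla f(x)\|\le hN$, and (C.2)–(C.3):
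$$\begin{aligned}\eta\,\mathbb Ef(x^n)-\eta f(x+p)&\le\eta\langle\nabla f(x+p),\mathbb E\Delta x\rangle+\tfrac h2\mathbb E\|\Delta x\|^2\\&=-\frac{n+1}{2n}\eta^2\|\nabla f(x)\|^2+O(\mathfrak e).\end{aligned}$$

Add the three displays. The terms in $\Gamma$ cancel, and the total coefficient of $\|\nabla f(x)\|^2$ is negative. Thus
$$\tfrac12\mathbb E(N^+)^2-\tfrac12N^2\le-\theta\|p\|^2+C\mathfrak e. \tag{C.5}$$

### C.3 The cross term

Expanding $W^+$ gives
$$W^+-W=\lambda\langle x,\Delta p\rangle+\lambda\langle p+\Delta x,p+\Delta p\rangle+\lambda^2\langle x,p+\Delta x\rangle+\tfrac12\lambda^2\|p+\Delta x\|^2 .$$
By (C.2)–(C.4), the expectations of the four terms are, up to $O(\mathfrak e)$,
$$-2\lambda^2\langle x,p\rangle-\lambda\eta\langle x,\Gamma\rangle,\qquad\lambda\|p\|^2,\qquad\lambda^2\langle x,p\rangle,\qquad0 .$$

To bound $\langle x,\Gamma\rangle$ from below, take $y=x+\tau p$ with $\tau\in[0,1]$. Strong convexity gives $\langle y,\nabla f(y)\rangle\ge f(y)+\frac\mu2\|y\|^2$. In addition,
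$$\eta f(y)\ge\eta f(x)-\sqrt hN^2,\qquad\eta\mu\|x\|\|p\|\le\sqrt hN^2,\qquad\eta|\langle p,\nabla f(y)\rangle|\le2\sqrt hN^2 .$$
Averaging over $y=y^0,\dots,y^{n-1}$ gives
$$\eta\langle x,\Gamma\rangle\ge\eta f(x)+\tfrac12\eta\mu\|x\|^2-C\sqrt hN^2 .$$

Combining these estimates with (C.5), and recalling that $\theta=2\lambda$,
$$\mathbb EV^+-V\le-\lambda\Big(\|p\|^2+\lambda\langle x,p\rangle+\eta f(x)+\tfrac12\eta\mu\|x\|^2\Big)+C\mathfrak e .$$
The bracket is at least $V$, because $\lambda^2\le\eta\mu$. This proves (C.1).

### C.4 Conclusion

The hypothesis on $\theta$ gives
$$\sqrt h\le4c,\qquad\frac{h^{3/2}}\theta=64\kappa^{3/2}\theta^2\le64c^2,\qquad\frac h{n\theta}=\frac{16\kappa\theta}n\le16c .$$
Also $hN\eta\sigma\le\epsilon\theta N^2+h^2\eta^2\sigma^2/(4\epsilon\theta)$ for any $\epsilon>0$. Choosing $c$ and $\epsilon$ small turns (C.1) into
$$\mathbb EV^+\le\Big(1-\frac\theta4\Big)V+C\Big(h+\frac{h^2}\theta\Big)\eta^2\sigma^2 .$$
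Iterate this, using $\eta f\le V$ and $V(x_0,0)\le2\eta f(x_0)$:
$$\mathbb Ef(x_k)\le2e^{-\theta k/4}f(x_0)+C\Big(\frac h\theta+\frac{h^2}{\theta^2}\Big)\eta\sigma^2 .$$
Substituting (1) proves the theorem. ∎

## D Lower bounds: proof of Theorem 3

In this appendix $\eta>0$ and $\beta\in[0,1)$ are arbitrary. We may assume that $\varrho<1$.

We use one elementary fact. Suppose a real monic quadratic $P$ has roots $z_1,z_2$ with $|z_j|\le\rho<1$. Then $P'(1)/P(1)=\sum_j(1-z_j)^{-1}$ is positive and at most $2/(1-\rho)$. Hence
$$1-\rho\le2P(1)/P'(1). \tag{D.1}$$

### D.1 Sampling with replacement

Let $x^t$ now denote the iterate after $t$ steps of the whole run. Consider an eigenvector of $H$ with eigenvalue $\lambda$, and put $b=\gamma\lambda/n$. Along this eigenvector, the mean follows a recursion with characteristic polynomial
$$P_\lambda(z)=z^2-(1+\beta-b)z+\beta.$$
The initial state has zero momentum, and its mean after one step has nonzero momentum. These two states span the plane. By Jensen's inequality, the roots of $P_\lambda$ therefore have modulus at most $\varrho^{1/n}$.

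Write $H_{i_t}x^t=Hx^t/n+\varepsilon_t$, where $i_t$ is the index applied at $x^t$. The $\varepsilon_t$ are martingale differences. Since $\sum_iH_i^2\succeq\ell H$ and $\ell\ge2L/n$,
$$\mathbb E\|\varepsilon_t\|^2\ge\frac{\ell-L/n}n\,\mathbb E\langle x^t,Hx^t\rangle\ge\frac\ell{2n}\,\mathbb E\langle x^t,Hx^t\rangle .$$

Solving the recursion gives
$$x^t=\mathbb Ex^t-\gamma\sum_{r<t}\varphi_{t-r}(H)\,\varepsilon_r.$$
Here $\varphi_j(\lambda)$ solves the recursion with characteristic polynomial $P_\lambda$, with $\varphi_0=0$ and $\varphi_1=1$. The variance formula for a stable second-order autoregression gives
$$\sum_j\varphi_j(\lambda)^2=\frac{1+\beta}{(1-\beta)\,b\,(2+2\beta-b)}\ge\frac1{2(1-\beta)b}.$$

For $x_0\ne0$, the sum $\Sigma=\sum_t\mathbb E\langle x^t,Hx^t\rangle$ is positive, and it is finite because $\varrho<1$. By orthogonality of martingale differences,
$$\Sigma\ge\frac{\gamma n}{2(1-\beta)}\sum_r\mathbb E\|\varepsilon_r\|^2\ge\frac{\gamma\ell}{4(1-\beta)}\,\Sigma .$$
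Therefore
$$\frac\gamma{1-\beta}\le\frac4\ell. \tag{D.2}$$

Apply (D.1) to $P_\mu$, for which $P_\mu(1)=b$ and $P'_\mu(1)=1-\beta+b$. This gives
$$1-\varrho^{1/n}\le\frac{2\gamma\mu}{n(1-\beta)}\le\frac{8\mu}{n\ell}.$$
Bernoulli's inequality now proves part (a).

In part (b) the two coordinates evolve separately. The first coordinate satisfies the hypothesis of (a) with $\ell=L$, so (D.2) holds with $\ell=L$. Applying the last step to the second coordinate gives $1-\varrho\le8/\kappa$.

### D.2 Permutations

Consider one coordinate of the problem in part (b), with curvature $\lambda\in\{\mu,L\}$. It receives one gradient per epoch, at some position $\tau\in\{1,\dots,n\}$. Set
$$\alpha=\frac{\eta\lambda}\theta,\qquad q=1-\beta^n,\qquad w=\frac{\beta p}\theta,\qquad u=x+w .$$
A step without a gradient maps $(u,w)$ to $(u,\beta w)$. The step with the gradient maps it to $(u-\alpha x,\ \beta(w-\alpha x))$, where $x=u-w$. So an epoch acts on $(u,w)$ by the matrix
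$$\begin{pmatrix}1-\alpha&\alpha\beta^{\tau-1}\\-\alpha\beta^{n-\tau+1}&\beta^n(1+\alpha)\end{pmatrix}.$$

Let $\bar M$ be the mean of this matrix. Here $\tau$ is uniform under reshuffling and constant under a fixed order. The mean state after $k$ epochs is $\bar M^k(1,0)^T$.

If $\beta>0$, the vectors $(1,0)^T$ and $\bar M(1,0)^T$ span the plane. If $\beta=0$, then $(1,0)^T$ is an eigenvector and the other eigenvalue is zero. In both cases, the spectral radius of $\bar M$ is at most $\varrho$.

Direct computation gives
$$\operatorname{tr}\bar M=2-q(1+\alpha),\qquad\det\bar M=1-q+\alpha^2v,$$
where
$$v=\mathbb E\beta^{\tau-1}\,\mathbb E\beta^{n-\tau+1}-\beta^n=\tfrac12\,\mathbb E\big[\beta^{n-j}(1-\beta^j)^2\big].$$
In the last expression $j=|\tau-\tau'|$, with $\tau'$ an independent copy of $\tau$. In particular, $0\le v\le q^2/2$.

*The flat coordinate.* The characteristic polynomial of $\bar M$ has $P(1)=q\alpha+\alpha^2v$ and $P'(1)=q(1+\alpha)$. So (D.1) gives $1-\varrho\le2\alpha$. Also $\varrho^2\ge\det\bar M\ge1-q$, so $1-\varrho\le q$. Writing $\alpha_L=\eta L/\theta$, we obtain
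$$1-\varrho\le\min\{q,\ 2\alpha_L/\kappa\}. \tag{D.3}$$

*The steep coordinate.* Stability requires $\operatorname{tr}\bar M>-2$ and $\det\bar M<1$. Therefore
$$\alpha_L<4/q,\qquad\alpha_L^2v<q. \tag{D.4}$$

For a fixed order, (D.3) and the first bound in (D.4) give
$$1-\varrho\le\min\Big\{q,\ \frac8{\kappa q}\Big\}\le\Big(\frac8\kappa\Big)^{1/2}.$$

Under reshuffling, we claim that $\alpha_L\le8/\sqrt q$. If $q>1/2$, this follows from the first bound in (D.4). If $q\le1/2$, we use three facts:

- $\beta^{n-j}\ge1/2$;
- $1-\beta^j\ge qj/n$, by concavity in $j$;
- $\mathbb Ej^2=(n^2-1)/6\ge n^2/8$.

Together they give $v\ge q^2/32$, and the second bound in (D.4) proves the claim. Finally, (D.3) gives
$$1-\varrho\le\min\Big\{q,\ \frac{16}{\kappa\sqrt q}\Big\}\le q^{1/3}\Big(\frac{16}{\kappa\sqrt q}\Big)^{2/3}=\Big(\frac{16}\kappa\Big)^{2/3}.$$
This completes the proof. ∎
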